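\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{{\rm i}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{The complete phase diagram of the Ginzburg-Landau potential of superfluid ${}^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the absolute minimum of the quartic Ginzburg-Landau potential of superfluid ${}^3$He for all values of its coefficients. Exactly thirteen phases occupy open sets of coefficients, and each is given in closed form. Two of them break the symmetry group $U(1)\times SO(3)\times SO(3)$ completely.
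\end{abstract}

\tableofcontents

\section{Introduction}

Close to its transition temperature, superfluid ${}^3$He is described by a complex $3\times3$ matrix and by a potential with five quartic invariants (\cite{MeSt1973}, \cite{BrAn1973}). The thermodynamic phases are the orbits of the symmetry group on which this potential takes its least value, and the theory of textures and defects starts from these orbits. For example, \cite{GBMoRa2014} prove the integrability of the one-dimensional texture equations on several given orbits. In their scheme the search for the minima is a preliminary step. They point out that it can be hard, and they rely instead on a partial classification of orbits.

For $d$-wave pairing and for the ${}^3P_2$ pairing of neutron stars there are only three quartic invariants, and the minimization was carried out in \cite{Me1974} and \cite{SaSe1978}. For ${}^3$He, with eighteen real unknowns, the general problem has to our knowledge remained open; see \cite{VoWo1990} for an account. \cite{BaMo1974} found, partly by numerical search, both \textit{inert} phases, whose shape does not depend on the coefficients, and non-inert ones. Further stationary points were obtained in \cite{Jo1977} and \cite{Ni1984}. An approach through orbit types was developed in \cite{BoMo1987} and \cite{BrVo1986}; the latter paper classifies the subgroups of the symmetry group and shows that all phases found until then retain a residual symmetry. These methods supply candidates, but do not show that no other matrix has lower energy. Exact minimizations exist in special cases, such as the potential with three quartic invariants of spin-one color superconductors (\cite{Br2008}, \cite{BrPaWa2009}) and a reduced order parameter for confined ${}^3$He (\cite{SuAtBo2023}).

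In this paper we solve the general problem. The answer consists of seven inert phases and six non-inert ones. Eleven of the thirteen are known types of states, for which our contribution is to prove exactly where they are absolute minima. The other two, which are transposes of each other, have \textit{trivial} isotropy. They cannot be found by minimizing over the fixed points of a nontrivial subgroup, and we have not met them in the literature.

The phases and the two main theorems are presented in Section \ref{sec:setup}. In Section \ref{sec:inert}, elementary inequalities settle a large part of the space of coefficients. Section \ref{sec:reduction} contains the key step for the rest: the critical point equations force an antilinear symmetry, which reduces the eighteen unknowns to seven. The reduced problem is solved in Section \ref{sec:noninert}. No proof relies on numerical computation.

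\section{Setup of the problem and the list of phases}\label{sec:setup}

\paragraph{The potential.} For $A\in\mathfrak{gl}(3,\mathbb C)$ and $\alpha_0<0$, let
\begin{align*}
U(A)={}&\alpha_0\Tr(AA^*)+\beta_1|\Tr(AA^\T)|^2+\beta_2[\Tr(AA^*)]^2+\beta_3\Tr[(A^*A)\overline{(A^*A)}]\\
&+\beta_4\Tr[(AA^*)^2]+\beta_5\Tr[(AA^*)\overline{(AA^*)}].
\end{align*}
This function is invariant under the action $A\mapsto e^{\ii\varphi}O_1AO_2^{-1}$ of $G=U(1)\times SO(3)\times SO(3)$. Matrices on the same orbit are called \textit{equivalent}. Since $-1\in U(1)$, multiplication on either side by any element of $O(3)$ is an equivalence. We write $\beta_{45}=\beta_4+\beta_5$, and so on. Put
\[
P=AA^*,\quad Q=A^*A,\quad N=\Tr P,\quad p=\Tr P^2,\quad t=\Tr(AA^\T).
\]
The Hermitian matrices $S=P-\bar P$ and $L=Q-\bar Q$ are purely imaginary, so their eigenvalues are $0,\pm s$ and $0,\pm r$, with $s,r\ge0$. We have $s^2=p-\Tr(P\bar P)$ and $r^2=p-\Tr(Q\bar Q)$, and hence
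\[
U=\alpha_0N+\beta_2N^2+F,\qquad F:=\beta_1|t|^2+\beta_{345}\,p-\beta_5s^2-\beta_3r^2 .
\]
A \textit{ground state} is a nonzero matrix at which $F/N^2$ attains its minimum $f$. The potential is bounded below if and only if $\beta_2+f>0$. In that case its minimizers are the ground states with $N=-\alpha_0/(2\beta_2+2f)$. So everything depends on finding the ground states.

Transposition exchanges $s$ and $r$, and therefore $\beta_3$ and $\beta_5$. \textit{We assume from now on that $\beta_3\ge\beta_5$.} Since $F(A^\T)-F(A)=(\beta_3-\beta_5)(r^2-s^2)$, ground states satisfy
\begin{equation}\label{r_ge_s}
r\ge s\quad\text{if }\beta_3>\beta_5 .
\end{equation}

\paragraph{The inert states.} Let $\be_0=(0,0,1)^\T$, $\be_\pm=(1,\pm\ii,0)^\T/\sqrt2$, and $\omega=e^{2\pi\ii/3}$. We shall need the following seven states.
\[
\begin{array}{l|l|l|l}
\text{state}&\text{representative}&(|t|^2,p,s^2,r^2)\text{ at }N=1&F/N^2\\ \hline
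\text{polar}&\be_0\be_0^\T&(1,1,0,0)&\beta_1+\beta_{345}\\
\text{bipolar}&\diag(1,\ii,0)&(0,1/2,0,0)&\beta_{345}/2\\
\text{B}&I_3&(1,1/3,0,0)&\beta_1+\beta_{345}/3\\
\alpha&\diag(1,\omega,\omega^2)&(0,1/3,0,0)&\beta_{345}/3\\
\text{A}&\be_0\be_+^\T&(0,1,0,1)&\beta_{45}\\
\beta&\be_+\be_0^\T&(0,1,1,0)&\beta_{34}\\
\gamma&\be_+\be_+^\T&(0,1,1,1)&\beta_4
\end{array}
\]

\paragraph{The non-inert states.} These occur only for $\beta_{345}>0$. Whenever $\beta_{345}>0$ we divide $F$ by $\beta_{345}$, so that
\[
F=b|t|^2+p-\mu s^2-\nu r^2,\qquad (b,\mu,\nu):=(\beta_1,\beta_5,\beta_3)/\beta_{345},\qquad \nu\ge\mu .
\]
We use throughout the abbreviations
\begin{gather*}
m=1-2\mu,\quad n=1-2\nu,\quad c=m+n-1,\quad g=\mu+\nu-\tfrac12=-\tfrac c2,\quad \varpi=mn,\\
d=4\mu\nu=\varpi-c,\quad \Delta=3\varpi+c,\quad \Lambda=d^2+8\varpi+2(\varpi+c)^2 .
\end{gather*}
The states below are normalized by $F=N$. Thus $F/N^2=1/N$, and \textit{a larger $N$ means a lower energy}. With this normalization $N_\alpha=3$ and, for $b>-1/3$, $N_{\rm B}=3/(1+3b)$.

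\medskip\noindent
\textbf{1.)} The \textit{$\varepsilon$-state} is defined for $\nu<1$ by
\[
\frac{\be_0\be_+^\T}{\sqrt{1-\nu}}+\frac{\be_-\be_0^\T}{\sqrt{1-\mu}},\qquad N_\varepsilon=\frac1{1-\nu}+\frac1{1-\mu}.
\]

\noindent
\textbf{2.)} The \textit{axiplanar family} and the \textit{$\zeta$-family} consist, respectively, of the matrices
\begin{equation}\label{families}
\begin{pmatrix}a&0&\ii v\\0&\sqrt Z&0\\0&0&0\end{pmatrix},\qquad
\frac1{\sqrt2}\begin{pmatrix}a&0&\ii v\\0&\sqrt{2Z}&0\\ \ii v&0&-a\end{pmatrix},
\end{equation}
where $a^2+v^2=N_1$, $a^2-v^2=t_1$, $|t_1|\le N_1$, and $Z\ge0$. Put $(k,\ell)=(\nu,1-\nu)$ for the first family and $(k,\ell)=(g,\frac12-g)$ for the second. The \textit{axiplanar state} and the \textit{$\zeta$-state} are the members with
\begin{equation}\label{family_states}
N_1=\frac1\ell,\quad t_1=-\frac{\tau_k}k,\quad Z=1-\tau_k,\qquad\text{where}\quad \tau_k:=\frac{bk}{b+k+bk}.
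\end{equation}
The first is defined for $0<\nu<1$, $2b+\nu>0$, and the second for $0<g<\frac12$, $3b+2g>0$. We have
\[
N_{\rm ax}=\frac1{1-\nu}+1-\tau_\nu,\qquad N_\zeta=\frac1{1-\mu-\nu}+1-\tau_g .
\]

\noindent
\textbf{3.)} The \textit{$\kappa$-state} is defined when
\begin{equation}\label{kappa_region}
b>0,\qquad \mu>0,\qquad 0<g<\tfrac12,\qquad b\big(g(1-2g)-3\mu\nu\big)>2g\mu\nu .
\end{equation}
Put
\begin{equation}\label{VE}
u=\frac{b\Delta}{d^2+b\Lambda},\qquad V=\frac{(2\varpi+c\varpi+c^2)u-c}{d},\qquad E=\frac{\varpi\big(1-(2+\varpi+c)u\big)}{d},
\end{equation}
and let $\xi_1>\xi_2$ be the roots of
\begin{equation}\label{quadratic}
\varpi(\xi-E-mV)(\xi-E-nV)=c^2E\xi .
\end{equation}
The state is the matrix
\begin{equation}\label{normal_form}
\begin{pmatrix}a_1&0&\ii v_1\\0&a_2&\ii v_2\\ \ii w_1&\ii w_2&-a_3\end{pmatrix}
\end{equation}
whose seven parameters are positive and satisfy $a_1^2=\xi_1$, $a_2^2=\xi_2$, $a_3^2=E$, and, with $j'=3-j$,
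\begin{equation}\label{vw}
v_j^2=\frac{(\xi_{j'}-E)(\xi_j-E-nV)}{n(\xi_j-\xi_{j'})},\qquad
w_j^2=\frac{(\xi_{j'}-E)(\xi_j-E-mV)}{m(\xi_j-\xi_{j'})}.
\end{equation}
We shall prove that these formulas make sense under \eqref{kappa_region}, and that
\[
N_\kappa=3-\frac{b\Delta^2}{d^2+b\Lambda}.
\]

\paragraph{The phase diagram.} For $\beta_{345}>0$, put $\sigma=\max(\mu,0)+\max(\nu,0)$.

\begin{theorem}\label{main}
Let $\beta_3\ge\beta_5$. If $\beta_{345}\le0$, then whichever of the polar, bipolar, {\rm A}, $\beta$, and $\gamma$ states has the least value of $F/N^2$ is a ground state. If $\beta_{345}>0$, a ground state is given by the following list.
\begin{itemize}
\item[{\rm(i)}] Let $\sigma\le\frac12$. It is {\rm B} if $b\le0$, and $\alpha$ if $b\ge0$.
\item[{\rm(ii)}] Let $\sigma\ge1$. It is {\rm B} if $b+\sigma\le\frac23$. Otherwise it is {\rm A} if $\mu\le0$, and $\gamma$ if $\mu\ge0$.
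\item[{\rm(iii)}] Let $\frac12<\sigma<1$ and $\mu>0$. It is {\rm B} if $3b+2g\le0$, it is $\kappa$ if \eqref{kappa_region} holds, and it is $\zeta$ in all other cases.
\item[{\rm(iv)}] Let $\frac12<\sigma<1$ and $\mu\le0$. If $b\le-\frac13$, it is {\rm B}. If $-\frac13<b<0$, it is the state with the largest $N$ among those of {\rm B}, axiplanar, $\zeta$ that are defined. If $b\ge0$, it is the state with the largest $N$ among $\alpha$, $\varepsilon$, axiplanar.
\end{itemize}
For $(\beta_1,\beta_3,\beta_4,\beta_5)$ outside the zero set of a nonzero polynomial, every ground state is equivalent to a positive multiple of the state just described.
\end{theorem}

The case $\beta_5>\beta_3$ follows by transposition. It adds to the list the transposes of the axiplanar and $\kappa$ states, which makes thirteen phases. The theorem gives $f$ explicitly, and so also gives necessary and sufficient conditions for $U$ to be bounded below.

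\begin{theorem}\label{broken}
Suppose that $\beta_1,\beta_3,\beta_4,\beta_5>0$, $\beta_{35}>\beta_4$, and
\[
\beta_1\big(\beta_4(\beta_{35}-\beta_4)-3\beta_3\beta_5\big)>\beta_3\beta_5(\beta_{35}-\beta_4).
\]
If $U$ is bounded below, then its minimizers form a single orbit, on which $G$ acts freely.
\end{theorem}

The hypotheses of Theorem \ref{broken} are just \eqref{kappa_region} in the original coefficients.

\section{The inert phases}\label{sec:inert}

In this section $N=1$ and $\varrho:=\max(s^2,r^2)$. Since $F$ is linear in the invariants $(|t|^2,p,s^2,r^2)$, it suffices to control the convex hull of their range. This is the orbit space method of \cite{Ki1982}.

\begin{lemma}\label{inequalities}
We have $p\le1$, with equality only in rank one, and
\[
2p\le1+|t|^2+s^2+r^2,\qquad |t|^2+\varrho\le1,\qquad p\ge\tfrac13+\tfrac12\varrho,\qquad p\ge\tfrac13|t|^2+\varrho .
\]
\end{lemma}
\textbf{Proof.} The assertion on $p\le1$ is clear. The first displayed inequality follows from
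\[
\sum_{h,i,j,k}\big|A_{hi}\bar A_{kj}-A_{ki}\bar A_{hj}-A_{hj}\bar A_{ki}+A_{kj}\bar A_{hi}\big|^2=4\big(1+|t|^2-\Tr P\bar P-\Tr Q\bar Q\big).
\]
By transposition, it suffices to prove the others with $s^2$ in place of $\varrho$. Choose the phase of $A=X+\ii Y$ so that $t=|X|^2-|Y|^2$ is real; here $|\cdot|$ is the Euclidean norm. After a rotation, the only nonzero entries of $K:=\operatorname{Im}P=YX^\T-XY^\T$ are $K_{12}=-K_{21}=s/2$. In terms of rows, $K_{12}=Y_1\cdot X_2-X_1\cdot Y_2\le|X||Y|$. Hence $s^2\le4|X|^2|Y|^2=1-t^2$. Finally, $p=|\operatorname{Re}P|^2+|K|^2\ge\frac13+\frac12s^2$ and $p-s^2=|A^\T A|^2\ge\frac13|t|^2$. $\quad\blacksquare$

\begin{lemma}\label{diagonal}
Let $s=r=0$. If $(|t|^2,p)$ equals $(1,\frac13)$, $(0,\frac13)$, or $(0,\frac12)$, then $A$ is equivalent to the {\rm B}, $\alpha$, or bipolar state, respectively. In particular, if $\beta_{345}>0$ and $b\ne0$, a ground state with $s=r=0$ is {\rm B} or $\alpha$.
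\end{lemma}
\textbf{Proof.} The matrices $P$ and $Q$ are real. In real orthonormal eigenbases of $P$ and $Q$, the matrix $A$ is a direct sum of multiples of unitary matrices. Every unitary matrix $W$ is a product $O_1DO_2$ with $O_i$ real orthogonal and $D$ diagonal, as one sees by diagonalizing the commuting real and imaginary parts of $W^\T W$. So we may take $A=\diag(z_1,z_2,z_3)$, with $t=\sum z_j^2$ and $p=\sum|z_j|^4$.

If $p=\frac13$, the moduli $|z_j|$ are equal, which gives the first two cases. If $t=0$, then $|z_j|^2\le\frac12$ for all $j$, so $p=\frac12$ forces $|z_j|^2\in\{0,\frac12\}$. The last assertion follows from $F=b|t|^2+p\ge\min(b,0)+\frac13$. $\quad\blacksquare$

\begin{proposition}\label{inert}
Theorem \ref{main} holds if $\beta_{345}\le0$, in cases {\rm(i)} and {\rm(ii)}, and in cases {\rm(iii)} and {\rm(iv)} when $b\le-\frac13$.
\end{proposition}
\textbf{Proof.} Let $\beta_{345}\le0$. By Lemma \ref{inequalities}, the point $(|t|^2,s^2,r^2)$ lies in the pyramid with apex $(1,0,0)$ and base $\{0\}\times[0,1]^2$, and
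\[
p\le\min\big(1,\tfrac12(1+|t|^2+s^2+r^2)\big).
\]
The plane $|t|^2+s^2+r^2=1$ cuts the pyramid into two tetrahedra, on each of which the resulting lower bound for $F$ is affine. At the five vertices this bound is attained by the five states in the statement. If $\beta_{345}<0$ and the least of the five values occurs only once, every ground state has the invariants of the corresponding state. These invariants determine the orbit. For the bipolar state this is Lemma \ref{diagonal}. In the other cases $A=\mathbf x\mathbf y^\T$ with unit vectors $\mathbf x,\mathbf y$, and $s^2=1-|\mathbf x^\T\mathbf x|^2$, $r^2=1-|\mathbf y^\T\mathbf y|^2$. So each factor is $\be_0$ or $\be_+$, up to a phase and a rotation.

Let $\beta_{345}>0$, so that $F\ge b|t|^2+p-\sigma\varrho$. If $\sigma\le\frac12$, Lemma \ref{inequalities} gives $F\ge\min(b,0)+\frac13$. For $\sigma<\frac12$, equality forces $\varrho=0$, and Lemma \ref{diagonal} applies if $b\ne0$. For any $\sigma$ we have
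\[
F\ge(b+\tfrac13)|t|^2+(1-\sigma)\varrho .
\]
If $\sigma\le1$ and $b\le-\frac13$, this is at least $b+\frac13$. For $b<-\frac13$, equality forces $|t|=1$, hence $\varrho=0$ and the B state. If $\sigma\ge1$, the bound is at least $(b+\frac13)|t|^2+(1-\sigma)(1-|t|^2)$. Its values at $|t|=1$ and $t=0$ are attained by B and by A or $\gamma$, respectively. For $\sigma>1$, $\mu\ne0$, and $b+\sigma\ne\frac23$, equality forces the invariants of the state listed in (ii). $\quad\blacksquare$

\section{Reduction of the critical point equations}\label{sec:reduction}

\paragraph{Standing assumptions.} It remains to treat
\[
\beta_{345}>0,\qquad \tfrac12<\sigma<1,\qquad b>-\tfrac13 .
\]
Here $0<\nu<1$, $m>0$, and $n>-1$. If $\mu>0$, then $m<1$ and $-1<c<0$. If $\mu<0$, then $m>1$ and $n<0$. Until further notice we impose the genericity conditions
\begin{equation}\label{generic}
\begin{gathered}
\nu>\mu,\qquad b\,\mu\,n\,c\,\Delta\ne0,\qquad \mu\nu+b(\mu+\nu)\ne0,\\
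\Gamma(n,m)\ne0,\qquad\text{and}\qquad\Gamma(m,n)\ne0\ \text{ if }n>0,
\end{gathered}
\end{equation}
where $\Gamma(m,n):=(1-m)^2(1-n)+2b\big(4mn+(1-m)^2\big)$.

For $N=1$, Lemma \ref{inequalities} gives $F\ge(b+\frac\sigma3)|t|^2+\frac{1-\sigma}3>0$. Hence the ground states normalized by $F=N$ are the absolute minimizers of
\[
\Phi:=F-2N .
\]
From now on, \textit{minimizer} refers to $\Phi$. By homogeneity, $F=N=-\Phi$ at every critical point of $\Phi$, and also at every critical point of its restriction to a linear subspace.

We always choose the phase of $A$ so that $t$ is real, and put $\tau:=bt$. Multiplication of $A$ by $\ii$ changes the signs of $t$ and $\tau$. The critical points are the solutions of
\begin{equation}\label{EL}
(P-\mu S)A-\nu AL+\tau\bar A=A .
\end{equation}
Write $P=R+\ii K$ and $M:=AA^\T=M'+\ii M''$, with $R,K,M',M''$ real. Then $S=2\ii K$. Multiplying \eqref{EL} on the right by $A^*$ and taking the anti-Hermitian part gives
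\begin{equation}\label{commutator}
\tau M''=\mu[R,K].
\end{equation}

\begin{proposition}\label{normal}
A critical point with $t\ne0$ either has $s=r=0$ or is equivalent to a matrix \eqref{normal_form} with real parameters.
\end{proposition}
\textbf{Proof.} Put $\theta=\mu/\tau$, so that $M''=\theta[R,K]$. Multiply \eqref{EL} on the right by $A^\T$ and use $ALA^\T=PM-M\bar P$. The real and imaginary parts of the result are
\begin{align}
(1-\nu)RM'+\nu M'R-(m-\nu)KM''+\nu M''K+\tau R&=M',\label{re}\\
(1-\nu)RM''+\nu M''R+(m-\nu)KM'-\nu M'K-\tau K&=M''.\label{im}
\end{align}
The antisymmetric part of \eqref{re} is
\[
n[R,M']=c(KM''+M''K)=c\,\theta[R,K^2].
\]
Let $\mathbf k$ be the vector with $K\mathbf x=\mathbf k\times\mathbf x$, so that $K^2=\mathbf k\mathbf k^\T-|\mathbf k|^2I_3$. Then $R$ commutes with the symmetric matrix $D:=M'-(c\theta/n)\mathbf k\mathbf k^\T$. Rotate so that $R=\diag(R_i)$ and $D=\diag(D_i)$.

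We claim that $R$ and $D$ have a common eigenvector orthogonal to $\mathbf k$. This is clear if a component of $\mathbf k$ vanishes, so assume that $K_{ij}\ne0$ for all $i\ne j$. Since $KM'=KD$ and $M'K=DK$, the $(i,j)$ entry of \eqref{im} gives
\[
\theta(R_i-R_j)\big((1-\nu)R_i+\nu R_j-1\big)+(m-\nu)D_j-\nu D_i=\tau .
\]
Subtracting and adding the same equation for $(j,i)$, we get
\[
m(D_i-D_j)=\theta(R_i-R_j)(R_i+R_j-2),\qquad n\theta(R_i-R_j)^2+c(D_i+D_j)=2\tau .
\]
If $R_i=R_j$ for some $i\ne j$, then $D_i=D_j$. The corresponding coordinate plane consists of common eigenvectors, and the claim follows. If the $R_i$ are distinct, subtract the second equations for the pairs $(i,j)$ and $(i,l)$, and use the first to eliminate $D_j-D_l$. This yields $\varpi(2R_i-R_j-R_l)=c(R_j+R_l-2)$, that is,
\[
\Delta R_i=(\varpi+c)N-2c\qquad(i=1,2,3).
\]
Since $\Delta\ne0$, this is impossible. The claim is proved.

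Let $\eta$ be the reflection that reverses this eigenvector. It commutes with $R$ and $M'$, and anticommutes with $K$ and $M''$. Therefore $\eta\bar A$ has the same matrices $P$ and $M$ as $A$. These two matrices determine the Gram matrix of the six rows of $\operatorname{Re}A$ and $\operatorname{Im}A$. Hence
\[
\eta\bar A=A\eta'\quad\text{for some }\eta'\in O(3).
\]
The span $\mathcal V$ of the six rows is invariant under $\eta'$, and $A\eta'^2=A$. We are free to modify $\eta'$ on $\mathcal V^\perp$. So we may take $\eta'^2=I_3$ and, if $\mathcal V\ne\mathbb R^3$, also $\eta'\ne\pm I_3$. Replacing $A$ by $\ii A$ changes the sign of $\eta'$. Thus we may assume that either $\eta'$ is a reflection, or $\eta'=I_3$ and $\mathcal V=\mathbb R^3$.

In the first case, rotate so that $\eta=\eta'=\diag(1,1,-1)$. Then the upper left $2\times2$ block of $A$ and $A_{33}$ are real, and the other entries are imaginary. The singular value decomposition of the block gives \eqref{normal_form}.

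In the second case, after a rotation, $A=\diag(1,1,\ii)B$ with $B$ real and invertible. Then $L=0$, and \eqref{EL} becomes $P-\mu S+\tau\eta=I_3$. Its imaginary part is $mK=0$, so $s=r=0$. $\quad\blacksquare$

\paragraph{Three comparison tools.} First, \textit{a minimizer cannot have both a zero row and a zero column}. Indeed, placing $z$ at their intersection changes $\Phi$ by $2\tau\operatorname{Re}(z^2)-2|z|^2+O(|z|^4)$, which is negative for suitable $z$. In particular, minimizers have rank at least two.

Second, put $\Theta:=2m+\varpi+c=(1+m)(1+n)+2(m-1)$. We have
\[
N_\varepsilon=3-\frac{\Delta}{(1+m)(1+n)} .
\]
If $\mu<0$, then $\Theta>(1+m)(1+n)>0$. Therefore
\begin{equation}\label{between}
3-\Delta u<\max(N_\alpha,N_\varepsilon)\qquad\text{if }\mu<0\text{ and }0<u\le1/\Theta .
\end{equation}

Third, for any $\tau\in\mathbb R$ and any matrix with real $t$, let $\Psi_\tau:=2N-p+\mu s^2+\nu r^2-2\tau t$. Then
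\[
-\Phi=\Psi_\tau+\frac{\tau^2}b-\frac{(\tau-bt)^2}b .
\]
Thus a critical point has $\Psi_\tau=N-\tau t$ for its own value of $\tau$. Moreover, \textit{if $b<0$, a minimizer $A$ maximizes $\Psi_\tau$ for $\tau=bt(A)$}.

\section{The non-inert phases}\label{sec:noninert}

\subsection{Minimizers with $t=0$: the $\varepsilon$-phase}

\begin{proposition}\label{t_zero}
A minimizer with $t=0$ is equivalent to the $\alpha$-state, or else $\mu<0$ and it is equivalent to the $\varepsilon$-state.
\end{proposition}
\textbf{Proof.} By \eqref{r_ge_s} and Lemma \ref{diagonal} we may assume that $r>0$. The transposed version of \eqref{commutator} gives $[L,Q]=0$. After a rotation, $L\be_j=jr\be_j$ and $Q\be_j=q_j\be_j$ for $j=0,\pm1$, and $r=q_+-q_-$. Whenever $q_j>0$, write $A\be_j=\sqrt{q_j}\,\bu_j$. The vectors $\bu_j$ are orthonormal, and $P\bu_j=q_j\bu_j$. By \eqref{EL} they are also eigenvectors of $S$:
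\[
S\bu_j=\epsilon_js\,\bu_j,\qquad q_j=1+\nu rj+\mu s\epsilon_j,\qquad \epsilon_j\in\{0,\pm1\}.
\]
In addition, $0=t=q_0\,\bu_0^\T\bu_0+2\sqrt{q_+q_-}\,\bu_+^\T\bu_-$.

Suppose that $s=0$. If $q_->0$, then $r=2\nu r$, contrary to $n\ne0$. So $q_-=0$, and $q_0=1<q_+$ because the rank is at least two. Then $\bu_0$ belongs to a simple eigenvalue of the real matrix $P$. It is therefore real up to a phase, which contradicts $t=0$.

Thus $s>0$, the $\epsilon_j$ are distinct, and after a rotation $\bu_j$ is a multiple of $\be_{\epsilon_j}$. If $A$ has rank three, then $r=\sum jq_j$ and $s=\sum\epsilon_jq_j$ give $nr=\epsilon\mu s$ and $ms=\epsilon\nu r$, where $\epsilon=\epsilon_+-\epsilon_-$. Hence $\varpi=\mu\nu$ or $\varpi=4\mu\nu$. This means $\Delta=0$ or $c=0$, which is excluded.

So $A$ has rank two. For $x,z>0$ and $0\le\lambda\le1$, put
\[
C_\lambda=\sqrt x\,\big(\sqrt\lambda\,\be_++\sqrt{1-\lambda}\,\be_0\big)\be_+^\T+\sqrt z\,\be_-\be_0^\T .
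\]
If $q_-=0$, the condition $t=0$ says that $\epsilon_0\ne0$, so $A$ is equivalent to some $C_0$ or $C_1$. If $q_0=0$, it says that $\epsilon_+\epsilon_-=0$, so $A$ is equivalent to some $C_1^\T$. Along the path $C_\lambda$ we have $t=0$, $N=x+z$, $p=x^2+z^2$, $r=x$, and
\[
s^2=z^2+2\lambda x(x-z)-\lambda^2x^2 .
\]
The derivative of $s^2$ at $\lambda=1$ is negative. So $C_1^\T$ is not a minimizer, because $\nu>0$, and neither is $C_1$ if $\mu>0$. If $\mu<0$, stationarity of $C_1$ in $x$ and $z$ reads
\[
(1-\nu)x-\mu(x-z)=1,\qquad z+\mu(x-z)=1 .
\]
This gives $x=4m/\Theta$ and $N=2+\nu x=3-\Delta/\Theta$, so $C_1$ is excluded by \eqref{between}.

Finally, stationarity of $C_0$ gives $x=1/(1-\nu)$ and $z=1/(1-\mu)$, which is the $\varepsilon$-state. Since $x>z$, the derivative of $s^2$ at $\lambda=0$ is positive. So this state is not a minimizer if $\mu>0$. $\quad\blacksquare$

\subsection{Block matrices: the axiplanar phase and the $\zeta$-phase}

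\paragraph{The two families.} On the families \eqref{families} we have
\begin{equation}\label{Phi_family}
\Phi=b(t_1+Z)^2+Z^2-2Z+kt_1^2+\ell N_1^2-2N_1 .
\end{equation}
Let $0<k,\ell<1$. The stationary point of this quadratic function is \eqref{family_states}, and the determinant of its quadratic part in $(t_1,Z)$ is $b+k+bk$. So \eqref{Phi_family} has a minimum with $|t_1|<N_1$ and $Z>0$ exactly when $b+k+bk>|b|\ell$, and it is then strictly convex. For the two families this condition becomes $2b+\nu>0$ and $3b+2g>0$, respectively.

If $\tau\le1$ and $|\tau|\le k/\ell$, the family also contains the matrix with $N_1=1/\ell$, $t_1=-\tau/k$, $Z=1-\tau$. The value of $\Psi_\tau$ at this matrix is
\begin{equation}\label{psi}
\psi_{\rm ax}(\tau)=\frac1{1-\nu}+\frac{\tau^2}\nu+(1-\tau)^2\qquad\text{or}\qquad
\psi_\zeta(\tau)=\frac2{1-2g}+\frac{\tau^2}g+(1-\tau)^2 .
\end{equation}

A \textit{block matrix} is a matrix \eqref{normal_form} with real parameters and $v_2=w_2=0$.

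\begin{proposition}\label{block}
A block minimizer with $t\ne0$ is equivalent to the {\rm B} state or to the $\zeta$-state, or else $\mu<0$ and it is equivalent to the axiplanar state.
\end{proposition}
\textbf{Proof.} By \eqref{r_ge_s} and Lemma \ref{diagonal} we may assume that $r>0$. Put $Z=a_2^2$, $N_1=N-Z$, and
\begin{gather*}
s_1=2(a_1w_1+a_3v_1),\qquad r_1=2(a_1v_1+a_3w_1),\\
t_1=a_1^2+a_3^2-v_1^2-w_1^2,\qquad \delta=2(a_1a_3-v_1w_1).
\end{gather*}
Then $s=|s_1|$, $r=|r_1|$, and
\[
\Phi=b(t_1+Z)^2+Z^2-2Z+N_1^2-2N_1-\tfrac12\delta^2-\mu s_1^2-\nu r_1^2 .
\]
Since $A$ cannot have a zero row and a zero column, $Z>0$. Hence $Z=1-\tau$.

The complex numbers $z_\pm=\frac12\big((1+\ii)(a_1\pm a_3)+(1-\ii)(v_1\pm w_1)\big)$ are independent coordinates on the $2\times2$ block. They satisfy
\[
2z_\pm^2=(r_1\pm s_1)+\ii(t_1\pm\delta),\qquad |z_+|^2+|z_-|^2=N_1 .
\]
Consequently
\[
Y:=\begin{pmatrix}s_1&-\delta\\t_1&r_1\end{pmatrix}
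\]
ranges over all real $2\times2$ matrices, and its singular values are $N_1$ and $\big||z_+|^2-|z_-|^2\big|$.

\smallskip
\textit{Equal singular values.} Then $z_+z_-=0$, so that $A$ belongs to the $\zeta$-family up to signs of rows, and $|t_1|<N_1$ because $r>0$. If $g<0$, replacing $Y$ by the matrix with $s_1=r_1=0$, $\delta=N_1$, and the same $t_1$ lowers $\Phi$ by $|g|(N_1^2-t_1^2)$. So $g>0$, and $A$ is the $\zeta$-state.

If $\mu>0$, this case always occurs. Indeed, the rows and columns of $Y$ have length at most $N_1$. With $\varrho=\max(s^2,r^2)$ we get
\[
\tfrac12\delta^2+\mu s^2+\nu r^2\le\tfrac12(N_1^2-\varrho)+(\mu+\nu)\varrho\le\tfrac12N_1^2+g(N_1^2-t_1^2).
\]
The $\zeta$-family attains this bound for the same $N_1$ and $t_1$. So equality holds for $A$, and this forces both rows of $Y$ to have length $N_1$.

\smallskip
\textit{Distinct singular values.} Now $\mu<0$. Let $\mathbf x,\mathbf y$ be unit vectors with $Y\mathbf y=N_1\mathbf x$ and $Y^\T\mathbf x=N_1\mathbf y$. The function $N_1$ of $Y$ is smooth here, with gradient $\mathbf x\mathbf y^\T$. With $\rho=N_1-1$, stationarity in $Y$ gives
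\[
\mu s_1=\rho x_1y_1,\qquad -\delta=2\rho x_1y_2,\qquad -\tau=\rho x_2y_1,\qquad \nu r_1=\rho x_2y_2 .
\]
Since $\tau r\ne0$, we have $\rho x_2y_1y_2\ne0$. If $x_1=0$, then $s_1=\delta=0$ and $z_+=\pm z_-$. So $a_3=w_1=0$ or $a_1=v_1=0$. Up to permutations and signs, $A$ belongs to the axiplanar family, and hence is the axiplanar state.

It remains to exclude $x_1\ne0$. Put
\[
h=N_1-2,\qquad h_0=\frac{2\nu-1}{1-\nu}>0,\qquad h_1=\frac{-\mu}{1-\mu}>0 .
\]
The first component of $Y\mathbf y=N_1\mathbf x$ and the second component of $Y^\T\mathbf x=N_1\mathbf y$ give
\[
\rho y_1^2=-h\mu/m,\qquad \rho x_2^2=-h\nu/n .
\]
Since $\rho=1+h$ and $0<x_2^2<1$, it follows that $0<h<h_0$. It also follows that $|\tau|=\vartheta h$, where $\vartheta>0$ and
\[
\vartheta^2=\frac{\mu\nu}\varpi=\frac{h_1(1+h_0)}{h_0(1+h_1)} .
\]
Note that $\vartheta\ne1$, because $\Delta=4(\varpi-\mu\nu)\neq0$. Moreover, $N=3+h-\tau$ and $N_\varepsilon=3+h_0-h_1$.

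Let $\tau>0$, so that $N=3+(1-\vartheta)h$. If $\vartheta>1$, then $N<N_\alpha$. If $\vartheta<1$, then $h_0>h_1$. Hence $\vartheta h_0>h_1$, and $N<3+(1-\vartheta)h_0<N_\varepsilon$. In both cases $A$ is not a minimizer.

Let $\tau<0$. The first component of $Y^\T\mathbf x=N_1\mathbf y$, multiplied by $\rho y_1$, gives
\[
-\tau t_1=\rho y_1^2\Big(N_1-\frac{\rho x_1^2}\mu\Big)=h-\frac{h^2}{h_0}+\frac{\tau^2}\nu>0 .
\]
So $t=t_1+Z>0$, and therefore $b<0$. But
\[
\Psi_\tau(A)=N-\tau t=2+2h-\frac{h^2}{h_0}+\frac{\tau^2}\nu+(1-\tau)^2=\psi_{\rm ax}(\tau)-\frac{(h_0-h)^2}{h_0}.
\]
The value $\psi_{\rm ax}(\tau)$ is attained, because $|\tau|<\vartheta h_0<1+h_0=\nu/(1-\nu)$. So $A$ does not maximize $\Psi_\tau$, which is a contradiction. $\quad\blacksquare$

\subsection{The $\kappa$-phase}

\paragraph{The reduced equations.} For a matrix \eqref{normal_form} with real parameters, put $\xi_j=a_j^2$ for $j=1,2$, and $E=a_3^2$, $V=v_1^2+v_2^2$, $W=w_1^2+w_2^2$. Then
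\begin{gather*}
N=\xi_1+\xi_2+E+V+W,\qquad t=\xi_1+\xi_2+E-V-W,\\
s^2=4\sum_{j=1}^2(a_jw_j+a_3v_j)^2,\qquad r^2=4\sum_{j=1}^2(a_jv_j+a_3w_j)^2,
\end{gather*}
and
\begin{equation}\label{Phi_reduced}
\begin{aligned}
\Phi={}&bt^2+\xi_1^2+\xi_2^2+E^2+V^2+W^2+2E(mV+nW)-2N\\
&+2\sum_{j=1}^2\big(n\xi_jv_j^2+m\xi_jw_j^2+2ca_3a_jv_jw_j\big).
\end{aligned}
\end{equation}
With $\lambda_1=V+mE-1-\tau$ and $\lambda_2=W+nE-1-\tau$, the critical point equations are, for $j=1,2$,
\begin{gather}
(\xi_j+nv_j^2+mw_j^2-1+\tau)a_j+ca_3v_jw_j=0,\label{eq_a}\\
H_j\begin{pmatrix}v_j\\w_j\end{pmatrix}=0,\qquad H_j:=\begin{pmatrix}\lambda_1+n\xi_j&ca_3a_j\\ca_3a_j&\lambda_2+m\xi_j\end{pmatrix},\label{eq_H}\\
(E+mV+nW-1+\tau)a_3+c(a_1v_1w_1+a_2v_2w_2)=0.\label{eq_E}
\end{gather}

\textit{At a minimizer, $H_1$ and $H_2$ are positive semidefinite.} To see this, regard \eqref{Phi_reduced} as a function of the two symmetric matrices $(v_j,w_j)^\T(v_j,w_j)$. Its gradients are $2H_j$, and it is affine in the off-diagonal entries. Hence its minimum over matrices of this form is also its minimum over all pairs of positive semidefinite matrices, and the assertion follows.

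\begin{lemma}\label{nonblock}
Let $A$ be a minimizer of the form \eqref{normal_form}, with $t\ne0$, which is not equivalent to a block matrix. Then $a_1a_2a_3\ne0$ and $\xi_1\ne\xi_2$.
\end{lemma}
\textbf{Proof.} We may assume that $a_1\ge a_2\ge0$ and $a_3\ge0$. Both pairs $(v_j,w_j)$ are nonzero. Also $a_1>0$, since otherwise separate rotations of $v=(v_1,v_2)$ and $w=(w_1,w_2)$ produce a block matrix.

Suppose that $a_1=a_2$. If $a_3>0$, then $H_1=H_2\ne0$. So $v$ and $w$ are parallel, and a simultaneous rotation produces a block matrix. If $a_3=0$, then $\Phi$ depends on $v,w$ only through $V,W$. So we obtain minimizers by taking $v=(\sqrt V,0)$ together with either $w=(\sqrt W,0)$ or $w=(0,\sqrt W)$. For these, \eqref{eq_a} gives $nV+mW=0$ and $nV-mW=0$. Hence $V=W=0$, a contradiction. Thus $a_1>a_2$.

Suppose that $a_3=0$. By \eqref{eq_H}, each of $v,w$ has at most one nonzero component. After renumbering, $v_2=w_1=0$ and $v_1w_2\ne0$. If $a_1a_2=0$, then $\ii A$ is a block matrix up to permutations of rows and columns. Otherwise \eqref{eq_a} and \eqref{eq_H} give $\xi_1-V=-\tau/\nu$ and $\xi_2-W=-\tau/\mu$. Their sum is $t=\tau/b$. So $\mu\nu+b(\mu+\nu)=0$, contrary to \eqref{generic}.

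Suppose finally that $a_3>0=a_2$. By \eqref{eq_a}, $v_2w_2=0$. If $w_2=0$, then $\lambda_1=0$, and $H_1\ge0$ gives $n>0$. Moreover, $v_1=-ca_3w_1/(na_1)$ and $w_1\ne0$. With $n'=n-c^2/n$, the equations become
\begin{align*}
\xi_1+mW&=1-\tau,& E+mV+n'W&=1-\tau,\\
V+mE&=1+\tau,& W+m\xi_1+n'E&=1+\tau .
\end{align*}
Subtract the second line from the first and substitute $\tau=b(\xi_1-V)+b(E-W)$. The result is a homogeneous linear system for $\xi_1-V$ and $E-W$, with determinant $\Gamma(m,n)/n\ne0$. Hence $t=0$, a contradiction. If $v_2=0$, the same computation with $m$ and $n$ exchanged gives the determinant $\Gamma(n,m)/m\ne0$. $\quad\blacksquare$

\begin{lemma}\label{kappa_solution}
Let $A$ be as in Lemma \ref{nonblock}. Then $n<0$ and $\tau=du$. Up to equivalence, $A$ is given by \eqref{VE}--\eqref{vw}, with $a_j,v_j>0$ and with $w_j$ of the sign of $-c$. Moreover,
\begin{equation}\label{admissible}
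E+nV>0,\qquad V>|cE/\varpi|,
\end{equation}
and
\begin{equation}\label{N_t}
N=3-\Delta u,\qquad d\,t=\Delta-\Lambda u .
\end{equation}
Conversely, if $n<0$ and the numbers \eqref{VE} satisfy \eqref{admissible}, then these formulas define a critical point of \eqref{Phi_reduced}. It satisfies \eqref{N_t}, $0<\xi_2<E<\xi_1$, and $v_jw_j\ne0$.
\end{lemma}
\textbf{Proof.} We may assume that $a_1>a_2>0$ and $a_3>0$. Since $\det H_j=0$,
\[
q(\xi):=(\lambda_1+n\xi)(\lambda_2+m\xi)-c^2E\xi=\varpi(\xi-\xi_1)(\xi-\xi_2).
\]
The matrix $H_j$ is positive semidefinite of rank one. So there are numbers $\rho_j>0$ with
\begin{equation}\label{rho}
v_j^2=\rho_j(\lambda_2+m\xi_j),\qquad w_j^2=\rho_j(\lambda_1+n\xi_j),\qquad v_jw_j=-\rho_jca_3a_j .
\end{equation}
Equation \eqref{eq_a} becomes $\rho_jq'(\xi_j)=1-\tau-\xi_j$. With $T:=1-\tau-\xi_1-\xi_2$, it follows that
\[
\rho_1+\rho_2=-1/\varpi,\qquad \rho_1\xi_1+\rho_2\xi_2=T/\varpi .
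\]
In particular $\varpi<0$, that is, $n<0$. Summing \eqref{rho} over $j$, reading off the sum of the roots of $q$, and using \eqref{eq_E}, we obtain four \textit{linear} relations:
\begin{gather*}
\varpi V=mT-\lambda_2,\qquad \varpi W=nT-\lambda_1,\\
\varpi(\xi_1+\xi_2)=c^2E-m\lambda_1-n\lambda_2,\qquad 1-\tau=E+mV+nW-c^2T/\varpi .
\end{gather*}
Take the difference of the first two. Next, substitute the first two in the third and compare with the fourth. This gives
\[
(\varpi-1)(V-W)-(m-n)(E+T)=0,\qquad \varpi(m-n)(V-W)+(\varpi-c^2)(E+T)=0 .
\]
The determinant of this system is $-d\Delta\ne0$. Hence $W=V$ and $T=-E$. Therefore $\lambda_1=-n(E+mV)$, $\lambda_2=-m(E+nV)$, and
\[
1+\tau=(1+\varpi)V+(1+c)E,\qquad 1-\tau=(1+c)V+(1+c^2/\varpi)E .
\]
The last system has determinant $d^2/\varpi$. With $u:=\tau/d$, its solution is the pair $V,E$ in \eqref{VE}. Now $N=1-\tau+2(E+V)$ and $t=1-\tau+2(E-V)$ give \eqref{N_t}, and $\tau=bt$ gives the value of $u$ in \eqref{VE}. The equation $q=0$ is \eqref{quadratic}. Finally,
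\[
\rho_j=\frac{\xi_{j'}-E}{\varpi(\xi_j-\xi_{j'})},
\]
which turns \eqref{rho} into \eqref{vw}. Changes of sign of rows and columns make $v_1,v_2$ positive without affecting the $a_j$.

The product of the roots is $(E+mV)(E+nV)$, so $E+nV>0$. The positivity of the $\rho_j$ means that $\xi_2<E<\xi_1$. This is equivalent to $q(E)/\varpi=\varpi V^2-c^2E^2/\varpi<0$, which is the second inequality in \eqref{admissible}.

Conversely, \eqref{admissible} implies $V,E>0$, and then $0<\xi_2<E<\xi_1$ by the same two formulas. By \eqref{quadratic}, each $\xi_j$ lies strictly between $E+nV$ and $E+mV$. So the right hand sides in \eqref{vw} are positive. The sum of the roots is $1-\tau+E$, that is, $T=-E$. The computation above can now be read backwards. It shows that $v_1^2+v_2^2=w_1^2+w_2^2=V$ and that \eqref{eq_a}--\eqref{eq_E} hold. $\quad\blacksquare$

\begin{proposition}\label{kappa}
If a minimizer as in Lemma \ref{nonblock} exists, then \eqref{kappa_region} holds and the minimizer is equivalent to the $\kappa$-state. Conversely, if \eqref{kappa_region} holds, then so does \eqref{generic}, the $\kappa$-state is well defined, and $N_\kappa>N_\zeta$.
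\end{proposition}
\textbf{Proof.} From \eqref{VE} we compute
\begin{equation}\label{three}
\begin{gathered}
V+\frac{cE}\varpi=2u,\qquad V-\frac{cE}\varpi=\frac2d\big((\varpi+c)(1+c)u-c\big),\\
E+nV=\frac n{1-m}(1-\Theta u).
\end{gathered}
\end{equation}
If $\mu<0$, then \eqref{admissible} gives $0<u<1/\Theta$, and the minimizer is excluded by \eqref{between}.

So let $\mu>0$ and $n<0$. Then $d>0$, while $c,\varpi,\Delta<0$. By \eqref{three}, the conditions \eqref{admissible} are equivalent to
\begin{equation}\label{interval}
\Theta u>1,\qquad 0<du<\tau_*:=\frac{cd}{(\varpi+c)(1+c)}=\frac{2g\mu\nu}{(g-\mu\nu)(1-2g)} .
\end{equation}
By \eqref{N_t}, the value of $\Psi_\tau=N-\tau t$ at the critical point is $\psi_\kappa(du)$, where
\[
\psi_\kappa(\tau):=3-\frac{2\Delta}d\,\tau+\frac\Lambda{d^2}\,\tau^2 .
\]
A comparison of coefficients with \eqref{psi} gives the identity
\begin{equation}\label{tangent}
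\psi_\zeta(\tau)-\psi_\kappa(\tau)=\frac{2(\varpi+c)^2(1+c)}{|c|\,d^2}\,(\tau-\tau_*)^2 .
\end{equation}

Suppose that $b<0$. Since $d<|\varpi+c|$, we have $0<\tau<\tau_*<g/(\frac12-g)$. So the value $\psi_\zeta(-\tau)$ of $\Psi_{-\tau}$ is attained in the $\zeta$-family. Multiplying that matrix by $\ii$, we get a matrix with
\[
\Psi_\tau=\psi_\zeta(-\tau)>\psi_\zeta(\tau)\ge\psi_\kappa(\tau).
\]
Thus the critical point is not a minimizer.

Suppose that $b>0$. Put $\phi_\zeta=\psi_\zeta+\tau^2/b$ and $\phi_\kappa=\psi_\kappa+\tau^2/b$. The function $\phi_\zeta$ is strictly convex, with minimum $N_\zeta$ at $\tau_g$. The equation $\phi_\kappa'(du)=0$ is the formula for $u$ in \eqref{VE}, and the critical value is $N_\kappa$. The affine function $\phi_\kappa'$ is positive at $0$, and it equals $\phi_\zeta'$ at $\tau_*$ by \eqref{tangent}. So it has a zero in $(0,\tau_*)$ if and only if $\tau_*<\tau_g$. Clearing denominators shows that this is the last inequality in \eqref{kappa_region}. This proves the first assertion.

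Conversely, assume \eqref{kappa_region}. Then $g>3\mu\nu$, so $\varpi=4\mu\nu-2g<0$, and hence $-1<n<0<m<1$. It follows that
\begin{equation}\label{positive}
4mn+(1-n)^2>(1+n)^2>0 .
\end{equation}
Thus $\Gamma(n,m)>0$, and the other conditions in \eqref{generic} are evident. By the previous paragraph, $0<du<\tau_*$ and $\phi_\kappa$ is strictly concave, that is, $\Lambda+d^2/b<0$. Hence
\[
N_\kappa>\phi_\kappa(\tau_*)=\phi_\zeta(\tau_*)>N_\zeta .
\]
It remains to check that $\Theta u>1$. We have
\[
\Lambda-\Delta\Theta=2(1-m)\big(4mn+(1-n)^2\big),
\]
which is positive by \eqref{positive}. So $\Delta\Theta<\Lambda<\Lambda+d^2/b<0$, and $\Theta u=\Delta\Theta/(\Lambda+d^2/b)>1$. Thus \eqref{interval} holds, and Lemma \ref{kappa_solution} applies. $\quad\blacksquare$

\subsection{Comparison of the phases}

\textbf{Proof of Theorem \ref{main}.} By Proposition \ref{inert}, only cases (iii) and (iv) with $b>-\frac13$ remain. Assume first \eqref{generic}. Minimizers exist. By Lemma \ref{diagonal} and Propositions \ref{normal}, \ref{t_zero}, \ref{block}, and \ref{kappa}, each of them is equivalent to one of the following states, taken where it is defined:
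\[
\text{B},\ \alpha,\ \zeta,\ \kappa\quad\text{if }\mu>0;\qquad\qquad \text{B},\ \alpha,\ \zeta,\ \varepsilon,\ \text{axiplanar}\quad\text{if }\mu<0 .
\]
The minimizers are those among these states with the largest $N$. We have $N_{\rm B}>N_\alpha$ if $b<0$, and $N_{\rm B}<N_\alpha$ if $b>0$.

Let $\mu>0$. Whenever $\zeta$ is defined, $N_\zeta>N_{\rm B}$, because \eqref{Phi_family} is strictly convex and the $\zeta$-family contains B at $t_1=N_1$. If $b>0$, then $\tau_g<g$, so $N_\zeta>(2+4g)+1-g>N_\alpha$. Together with Proposition \ref{kappa}, this proves (iii), with uniqueness.

Let $\mu<0$. If $b<0$, the $\varepsilon$-state is not a minimizer: replacing $\be_-$ in it by $(1,0,0)^\T$ changes $\Phi$ by $(b+\mu)/(1-\mu)^2<0$. If $b>0$, the $\zeta$-state is not a minimizer, since
\[
N_\zeta<\frac1{1-\mu-\nu}+1<\frac1{1-\nu}+\frac1{1-\mu}=N_\varepsilon .
\]
This proves (iv). The competing values of $N$ are distinct rational functions of $(b,\mu,\nu)$, so uniqueness holds off an algebraic hypersurface.

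Finally, we remove \eqref{generic}. The minimum $f$ is continuous in the coefficients, and each state is continuous on the open set where it is defined. Approximate $(b,\mu,\nu)$ by generic triples all of whose entries are slightly smaller; in case (iv) with $b=0$, take instead a slightly larger $b$. These triples fall under the same alternative of the theorem, with the same competing states defined. We conclude by passing to the limit. $\quad\blacksquare$

\medskip\noindent
\textbf{Proof of Theorem \ref{broken}.} By transposition we may assume that $\beta_3\ge\beta_5$. The hypotheses are \eqref{kappa_region}, which implies \eqref{generic}. So the preceding proof shows that the minimizers of $U$ form the orbit of a multiple of the $\kappa$-state $A$.

Let $e^{\ii\varphi}O_1AO_2^{-1}=A$. Since $t=du/b\ne0$, we have $e^{\ii\varphi}=\pm1$. The real part $\diag(a_1,a_2,-a_3)$ of $A$ has three distinct nonzero singular values. Hence $e^{\ii\varphi}O_1=O_2=\diag(\epsilon_1,\epsilon_2,\epsilon_3)$, with $\epsilon_i=\pm1$. Since $v_1v_2\ne0$, the imaginary part gives $\epsilon_1=\epsilon_2=\epsilon_3$. Taking determinants, we obtain $O_2=I_3$, $e^{\ii\varphi}=1$, and $O_1=I_3$. $\quad\blacksquare$

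\begin{remark}{\rm
Each of the thirteen phases occupies an open set. The polar and bipolar phases occur near $(\beta_1,\beta_3,\beta_4,\beta_5)=(-1,-1,1,-1)$ and $(1,-1,1,-1)$, respectively. Cases (i)--(iii) display B, $\alpha$, A, $\gamma$, and $\zeta$. In case (iv), the axiplanar state wins for fixed $\mu<0$ and $b$ near $0$, and $\varepsilon$ wins for fixed $b>0$ and $\mu<0$ near $0$. The point $(50,35,14,1)$ satisfies \eqref{kappa_region}; there
\[
A\approx\begin{pmatrix}1.151&0&1.002\,\ii\\0&0.531&0.322\,\ii\\0.387\,\ii&0.979\,\ii&-0.813\end{pmatrix},\qquad
N_\kappa\approx4.484,\quad N_\zeta\approx4.419,\quad N_\varepsilon\approx4.354 .
\]
The remaining three phases are obtained by transposition. \quad$\blacklozenge$}
\end{remark}

\begin{remark}{\rm
The order parameter manifold of the $\kappa$-phase is the seven-dimensional group $G$ itself, with fundamental group $\mathbb Z\times\mathbb Z_2\times\mathbb Z_2$. The state is still fixed by the antilinear map $A\mapsto\eta\bar A\eta$, where $\eta=\diag(1,1,-1)$, but this map does not belong to $G$. The region \eqref{kappa_region} is thin, since it requires $0<\beta_5<\beta_{345}/12$. It is far from the weak coupling values $(\beta_1,\dots,\beta_5)\propto(-1,2,2,2,-2)$, so we do not expect this phase in bulk ${}^3$He. \quad$\blacklozenge$}
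\end{remark}

\begin{remark}{\rm
On the exceptional hypersurfaces, Theorem \ref{main} gives the minimum and a ground state, but there may be other ground states. We have not classified these degeneracies, nor the local minima that are not absolute. \quad$\blacklozenge$}
\end{remark}

\end{document}
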